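\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{example}{Example}

\title{Scattering matrices and the Born series:\\ a short proof of Nakamura's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakamura proved that if a multiplication operator on a manifold is perturbed by a
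pseudodifferential operator of order $-\mu<-1$, then the scattering matrix is pseudodifferential,
and he computed its symbol modulo order $-\mu$. We give a short proof of this theorem. We show
that the Born series is an asymptotic expansion of the scattering matrix in the calculus on the
energy surface, and that modulo order $-\mu$ it is the exponential series of its first term.
The proof needs neither Isozaki--Kitada modifiers nor microlocal resolvent estimates. The
perturbed resolvent enters only through the limiting absorption principle.
\end{abstract}

\section{Introduction}

We work in the setting of Nakamura \cite{N1}. Thus $M$ is a Riemannian manifold of dimension $d$,
$m$ is a smooth positive density, and $H_0$ is multiplication by a real function
$p_0\in C^\infty(M)$ in $L^2(M,m)$. The perturbation $V$ is a symmetric pseudodifferential
operator with symbol $V(x,\xi)\in S^{-\mu}_{1,0}(M)$, where $\mu>1$, $\xi\in M$ and
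$x\in T^*_\xi M$. The sum
\[
H=H_0+V
\]
is assumed to be self-adjoint on $D(H_0)$. We fix a compact interval $I$ such that $p_0^{-1}(I)$
is compact and $v=dp_0$ has no zeros there. The wave operators and the scattering operator are
\[
W^I_\pm=\slim_{\tau\to\pm\infty}e^{i\tau H}e^{-i\tau H_0}E_I(H_0),\qquad S^I=(W_+^I)^*W_-^I ,
\]
where $E_I$ denotes the spectral projection. Give $\Sigma_\lambda=p_0^{-1}(\{\lambda\})$ the
density $m_\lambda$ for which $m=m_\lambda\,d\lambda$. Then $S^I$ is a direct integral of
operators $S(\lambda)$ on $L^2(\Sigma_\lambda,m_\lambda)$, the scattering matrices.

So far $S(\lambda)$ is defined only for almost every $\lambda$. Its value at an individual energy
comes from Mourre theory, which requires the following.

\begin{ass}\label{ass}
For no $\lambda\in I$ is there a sequence of unit vectors $u_n\in D(H)$ such that
$\|(H-\lambda)u_n\|\to0$ and $u_n\to0$ in $L^2_\loc(M)$.
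\end{ass}

This is automatic if $M$ is compact. It is also automatic if $|p_0|\to\infty$ at infinity, since
$\|p_0u_n\|$ is bounded. In general it is tacit in \cite{N1}: it follows from the Mourre estimate
used there (see Section~5). Under Assumption~\ref{ass} we shall see that $S(\cdot)$ has a weakly
continuous version near each point of $I\setminus\sigma_p(H)$, and $S(\lambda)$ refers to that
version. We prove \cite[Theorem~1.1]{N1} in the following form.

\begin{thm}\label{thm-main}
Suppose Assumption~\ref{ass}, and let $\lambda\in I\setminus\sigma_p(H)$. Then $S(\lambda)$ is a
pseudodifferential operator of class $S^0_{1,0}(\Sigma_\lambda)$, and its symbol equals
$e^{-i\psi}$ modulo $S^{-\mu}_{1,0}(\Sigma_\lambda)$, where
\begin{equation}\label{eq-psi}
\psi(x,\xi)=\int_{-\infty}^\infty V(x+tv(\xi),\xi)\,dt,\qquad
\xi\in\Sigma_\lambda,\ x\in T^*_\xi\Sigma_\lambda .
\end{equation}
Without Assumption~\ref{ass}, the same conclusion holds for almost every $\lambda\in I$.
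\end{thm}

The integral \eqref{eq-psi} does not depend on how $x$ is lifted to $T^*_\xi M$. The proof also
gives the lower order terms: $S(\lambda)\sim1+B_1+B_2+\cdots$, where $B_k$ is the $k$-th Born
term \eqref{eq-born}.

\bigskip
For Schr\"odinger operators, the kernel of $S(\lambda)$ is smooth off the diagonal by results of
Agmon \cite{Ag} and of Isozaki and Kitada \cite{IK2}. Birman and Yafaev \cite{BY} treated the
first Born term as a pseudodifferential operator on the sphere, and Yafaev \cite{Y2} described
all the diagonal singularities. See \cite{MZ,IN} for scattering manifolds, and \cite{LOSZ} for
recent work on forward scattering.

The only earlier proof of Theorem~\ref{thm-main} that we know is the one in \cite{N1}, which
develops the method of \cite{IK1,IK2}. It solves a hierarchy of transport equations in incoming
and outgoing cones to construct modifiers. It uses these to bound the wave front set of the
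kernel of $(H-\lambda\mp i0)^{-1}$. It then computes the symbol from a representation of
$S(\lambda)$ in terms of the modifiers, and improves the error from order $-1$ to order $-\mu$
by a further argument. The resolvent bound was reproved by propagation estimates in \cite{N2},
and the long-range results \cite{N3,N4} follow the same plan.

We use none of these steps. Take $p_0$ as a coordinate, let $t$ be the dual variable, and let
$y$ be dual to the coordinates on the energy surface. The free resolvent is then integration in
$t$. Our proof rests on the inequality
\[
\jap{(t,y)}^{-\mu}\le\jap{t}^{-1-\nu}\jap{y}^{-\nu},\qquad \nu=(\mu-1)/2>0 .
\]
At each step of the Born series, the first factor makes the $t$-integral converge and the second
gains $\nu$ derivatives along the energy surface. The remainder after $N$ steps has therefore
gained $N\nu$ derivatives before the resolvent of $H$ acts, and no microlocal information about
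that resolvent is needed. The exponential appears because an ordered integral of $k$ commuting
factors is $1/k!$ times the unordered one. This last idea is old in physics: it is how Dyson's
series \cite{Dy} is summed in the commutative case, and how Schiff \cite{Sc} obtained the high
energy eikonal approximation from the Born series. Our method needs $\mu>1$, and it does not
recover the resolvent estimates of \cite{N1,N2}.

\bigskip
Section~2 derives the limiting absorption principle from Mourre's abstract theorem. Section~3,
on the Born series, is the core of the proof. In Section~4 we derive the usual stationary formula
and prove the theorem under Assumption~\ref{ass}. Section~5 deals with the case where this
assumption fails. No result of \cite{N1} is used.

We keep the quantization of \cite{N1}, which in coordinates is
\[
\Op(a)f(\xi)=(2\pi)^{-d}\iint e^{-i(\xi-\eta)\cdot x}a(x,\eta)f(\eta)\,d\eta\,dx .
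\]
We write $S^r=S^r_{1,0}$, and $\Psi^r$ for the Fr\'echet space of the corresponding operators on
the compact energy surface. An estimate ``in $\Psi^r$'' holds for each seminorm. We use only the
basic calculus \cite[\S18.1]{Ho}: pseudolocality, Sobolev bounds, asymptotic summation, principal
symbols, and the continuity of the product $\Psi^r\times\Psi^{r'}\to\Psi^{r+r'}$ and of the
commutator $\Psi^r\times\Psi^{r'}\to\Psi^{r+r'-1}$.

If $M$ is not compact, the smoothing property of $V$ off the diagonal is understood as follows.
If $\chi_0,\chi\in C_0^\infty(M)$ and $\chi=1$ near $\supp\chi_0$, then
\begin{equation}\label{eq-offdiag}
(1-\chi)V\chi_0:\ H^r_\loc(M)\to L^2(M)\cap C^\infty(M)\quad\text{is continuous for all }r .
\end{equation}
This holds for properly supported operators, such as those glued from coordinate patches, and
for the global quantization in $L^2(\re^d)$. It follows that
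\begin{equation}\label{eq-Vmap}
V:\ H^r_\comp(M)\to L^2(M)\cap H^{r+\mu}_\loc(M)\quad\text{is continuous for }r\ge-\mu ,
\end{equation}
and that $V\chi$ and $\chi V$ are compact in $L^2(M)$ for $\chi\in C_0^\infty(M)$. Throughout,
\[
s=\mu/2>1/2,\qquad X=L^2(M)\cap H^s_\loc(M),
\]
so that $V$ maps $H^{-s}_\comp(M)$ to $X$. We put $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$.
Inner products are linear in the first argument.

\section{Limiting absorption principle}

We quote Mourre's theorem in the following form (\cite{M,PSS}, \cite[Theorem~2.2]{JMP}).

\begin{thm}\label{thm-mourre}
Let $H$ and $A$ be self-adjoint. Suppose that $e^{i\sigma A}$ preserves $D(H)$, and that
$e^{-i\sigma A}He^{i\sigma A}-H$ is a $C^\infty$ function of $\sigma\in\re$ with values in the
bounded operators. Suppose also that
\begin{equation}\label{eq-mourre}
E_J(H)[H,iA]E_J(H)\ge\tfrac12E_J(H)
\end{equation}
for an open interval $J$. Then for $s>1/2$ the function $\jap{A}^{-s}R(z)\jap{A}^{-s}$ extends
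norm continuously from $J+i(0,\infty)$ to $J+i[0,\infty)$.
\end{thm}

We apply it with the standard conjugate operator, as in \cite[\S2]{N1}.

\begin{prop}\label{prop-lap}
Under Assumption~\ref{ass}, each $\lambda\in I\setminus\sigma_p(H)$ lies in an open interval $J$
such that $(R(z)f,h)$ extends to a continuous function of
$(z,f,h)\in(J+i[0,\infty))\times X\times X$.
\end{prop}

\begin{proof}
Choose $\chi\in C_0^\infty(M)$ equal to $1$ near $\Sigma_\lambda$, and a compactly supported real
vector field $Y$ with $Yp_0=1$ on $\supp\chi$. The flow of $Y$ induces a unitary group with
generator $A=\frac i2(Y-Y^*)$. This group preserves $D(H_0)=D(H)$, it changes $p_0$ only on
$\supp Y$, and $[H_0,iA]=Yp_0$. Let $\kappa\in C_0^\infty(M)$ equal $1$ near $\supp Y$. The group
commutes with $(1-\kappa)V(1-\kappa)$. The rest of $V$ consists of an operator of order $-\mu$
with compactly supported kernel, an operator of the form \eqref{eq-offdiag}, and the adjoint of
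the latter. Hence all iterated commutators of $V$ with $A$ are compact, and the smoothness
hypothesis of Theorem~\ref{thm-mourre} holds. Moreover $X\subset D(\jap{A}^s)$ continuously,
by interpolation and because $A(1-\kappa)=0$. It remains to prove \eqref{eq-mourre}.

If it fails on every $J_n=(\lambda-1/n,\lambda+1/n)$, there are unit vectors
$u_n\in\Ran E_{J_n}(H)$ with $([H,iA]u_n,u_n)<1/2$. Then $(H-\lambda)u_n\to0$, and $u_n\to0$
weakly since $\lambda\notin\sigma_p(H)$. By compactness, $Vu_n\to0$ in $L^2_\loc$ and
$[V,\chi]u_n\to0$ in $L^2$. The first fact gives $(p_0-\lambda)u_n\to0$, and hence
$(1-\chi)u_n\to0$, in $L^2_\loc$. The second gives $(H-\lambda)(1-\chi)u_n\to0$ in $L^2$.
By Assumption~\ref{ass}, $\|(1-\chi)u_n\|\to0$. Therefore
$([H,iA]u_n,u_n)=((Yp_0)u_n,u_n)+o(1)\to1$, a contradiction.
\end{proof}

\section{The Born series}

This section does not use Assumption~\ref{ass}. Fix $\lambda_0\in I$ and put
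$\Sigma=\Sigma_{\lambda_0}$. Take a vector field $Y$ with $Yp_0=1$ near $\Sigma$. For a small open
interval $J\ni\lambda_0$, its flow identifies a neighborhood $U$ of $\Sigma$ with
$J\times\Sigma$, in such a way that $p_0(E,\omega)=E$. Since $p_0^{-1}(I)$ is compact, we may
assume $\Sigma_\lambda=\{\lambda\}\times\Sigma$ for $\lambda\in J\cap I$. For the other
$\lambda\in J$ we take this as the definition of $\Sigma_\lambda$. Let $T(\lambda)$ be restriction
to $\Sigma_\lambda$. Since $m=m_\lambda\,d\lambda$, its adjoint is
$T(\lambda)^*u=\delta(E-\lambda)u(\omega)$.

Write $\check f(t)=\int e^{itE}f(E,\cdot)\,dE$, and let $\cH^r=H^r(\re;L^2(\Sigma))$, with norm
$\|\jap{t}^r\check f\|_{L^2}$. For $r\ge0$ and supports in a fixed compact subset of $U$, we have
$H^r\subset\cH^r$ and $\cH^{-r}\subset H^{-r}$. In the variable $t$,
\begin{equation}\label{eq-free}
\begin{gathered}
(T(\lambda)^*u)^\vee(t)=e^{it\lambda}u,\qquad
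2\pi T(\lambda)f=\int e^{-it\lambda}\check f(t)\,dt,\\
(R_0(z)f)^\vee(t)=i\int_{\mp\infty}^te^{iz(t-t')}\check f(t')\,dt'
\qquad(\pm\operatorname{Im}z>0).
\end{gathered}
\end{equation}
Since $\jap{t}^{-s}\in L^2(\re)$, the operators $T(\lambda):\cH^s\to L^2(\Sigma)$,
$T(\lambda)^*:L^2(\Sigma)\to\cH^{-s}$ and $R_0(z):\cH^s\to\cH^{-s}$ are bounded. They are
continuous in $\lambda$, and in $z$ up to the real axis from either side. The limits
$R_0(\lambda\pm i0)$ do not enlarge supports.

Now fix $\lambda\in J$ and write $T=T(\lambda)$. Choose real
$\chi_0,\chi,\tilde\chi\in C_0^\infty(U)$ with $\chi_0=1$ near $\Sigma_\lambda$, $\chi=1$ near
$\supp\chi_0$, and $\tilde\chi=1$ near $\supp\chi$. The Born iterates and the Born terms are
\begin{equation}\label{eq-born}
P_k=\bigl(-R_0(\lambda+i0)\chi V\bigr)^kT^*,\qquad B_{k+1}=-2\pi i\,TVP_k,\qquad k\ge0 .
\end{equation}
By \eqref{eq-Vmap}, $P_k$ is bounded from $L^2(\Sigma)$ to $\cH^{-s}$, with values supported in
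$\supp\chi$, and $B_k$ is bounded in $L^2(\Sigma)$. In the rest of this section we subtract a
constant from $p_0$ so that $\lambda=0$.

\begin{lem}\label{lem-kernel}
There is a continuous function $K:\re^2\to\Psi^{-\mu}$ such that
\[
(\chi V\tilde\chi f)^\vee(t)=\int K(t,t')\check f(t')\,dt',\qquad f\in\cH^{-s},
\]
and, for all $n$ and all $0\le r\le\mu$,
\begin{equation}\label{eq-K}
K(t,t')=O\bigl(\jap{t-t'}^{-n}\jap{t}^{r-\mu}\bigr)\quad\text{in }\Psi^{-r}.
\end{equation}
The operator $\iint K(t,t')\,dt'dt$ belongs to $\Psi^{1-\mu}$ and has symbol $\psi$ modulo
$S^{-\mu}$.
\end{lem}

\begin{proof}
Let $\{\theta_j\}$ be a finite partition of unity on $\Sigma$ subordinate to charts. Let
$\tilde\theta_j$ be supported in the same chart as $\theta_j$, with $\tilde\theta_j=1$ near
$\supp\theta_j$. Then $\chi V\tilde\chi$ differs from
$\sum_j\tilde\theta_j\chi V\tilde\chi\theta_j$ by an operator with kernel in
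$C_0^\infty(U\times U)$. That operator contributes to $K$ a Schwartz function of $(t,t')$ with
values in $\Psi^{-\infty}$. The $j$-th term of the sum is $\Op(a_j)$, where
$a_j(t,y,E,\omega)\in S^{-\mu}$ has compact support in $(E,\omega)$ and equals $\theta_j\chi V$
modulo $S^{-\mu-1}$. By the definition of $\Op$, it contributes to $K(t,t')$ the operator with
symbol
\[
k_j(t,t';y,\omega)=\frac1{2\pi}\int e^{i(t-t')E}a_j(t,y,E,\omega)\,dE .
\]
Integration by parts in $E$ gives
\[
|\partial_y^\alpha\partial_\omega^\beta k_j|
\le C\jap{t-t'}^{-n}\jap{(t,y)}^{-\mu-|\alpha|}
\le C\jap{t-t'}^{-n}\jap{t}^{r-\mu}\jap{y}^{-r-|\alpha|},
\]
and the derivatives in $t,t'$ obey the same bounds. This proves \eqref{eq-K} and the continuity.
By Fourier inversion,
\[
\iint k_j\,dt'dt=\int a_j(t,y,0,\omega)\,dt .
\]
For $q>1$ we have $\int\jap{(t,y)}^{-q}dt=C_q\jap{y}^{1-q}$, so integration in $t$ maps $S^{-q}$
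to $S^{1-q}$. Since $v=dE$, the right hand side equals $\theta_j\psi\in S^{1-\mu}$ modulo
$S^{-\mu}$.
\end{proof}

Recall that $\mu=1+2\nu$.

\begin{prop}\label{prop-born}
We have $(P_ku)^\vee(t)=Q_k(t)u$, where $Q_k(t)=O(1)$ in $\Psi^{-k\nu}$. For $k\ge1$, the operator
$B_k$ belongs to $\Psi^{-k\nu}$ and has symbol $(-i\psi)^k/k!$ modulo $S^{-\mu}$.
\end{prop}

\begin{proof}
By \eqref{eq-free} and Lemma~\ref{lem-kernel}, the definition \eqref{eq-born} says that $Q_0=1$
and, for $k\ge1$,
\begin{equation}\label{eq-rec}
\dot Q_k(t)=-i\int K(t,t')Q_{k-1}(t')\,dt',\qquad Q_k(-\infty)=0,\qquad B_k=Q_k(+\infty),
\end{equation}
where the dot is $d/dt$. Induction and \eqref{eq-K} with $r=\nu$ give
\[
\dot Q_k(t)=O(\jap{t}^{-1-\nu})\quad\text{and}\quad Q_k(t)=O(1)\qquad\text{in }\Psi^{-k\nu}.
\]
In particular $B_k\in\Psi^{-k\nu}$. Using \eqref{eq-K} with $r=\mu$ instead, we get
$\dot Q_k(t)=O(1)$ in $\Psi^{-\mu}$, and hence
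\begin{equation}\label{eq-lip}
Q_k(t')-Q_k(t)=O(|t-t'|)\quad\text{in }\Psi^{-\mu}.
\end{equation}

We claim that $Q_k(t)-Q_1(t)^k/k!=O(1)$ in $\Psi^{-\mu}$ for $-\infty<t\le+\infty$. This is trivial
for $k=1$; assume it for $k-1$. Writing $\equiv$ for equality up to $O(\jap{t}^{-1-\nu})$ in
$\Psi^{-\mu}$, we have
\[
\dot Q_k\equiv\dot Q_1Q_{k-1}\equiv\dot Q_1\frac{Q_1^{k-1}}{(k-1)!}
\equiv\frac{d}{dt}\,\frac{Q_1^k}{k!}.
\]
The first step replaces $Q_{k-1}(t')$ by $Q_{k-1}(t)$ in \eqref{eq-rec}, using \eqref{eq-lip} and
\eqref{eq-K} with $r=\nu$, $n=3$. The second is the induction hypothesis. The third holds because
$[Q_1,\dot Q_1]=O(\jap{t}^{-1-\nu})$ in $\Psi^{-2\nu-1}=\Psi^{-\mu}$. Integration from $-\infty$
proves the claim.

At $t=+\infty$ we obtain $B_k-B_1^k/k!\in\Psi^{-\mu}$. By Lemma~\ref{lem-kernel}, $B_1=-i\iint K$
has symbol $-i\psi\in S^{1-\mu}$ modulo $S^{-\mu}$. So $B_1^k$ has symbol $(-i\psi)^k$ modulo
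$S^{k(1-\mu)-1}\subset S^{-\mu}$.
\end{proof}

The error made by stopping the series after $N$ terms will be expressed through
\[
F_N=VP_N+(1-\chi)V(P_0+\dots+P_{N-1}).
\]

\begin{lem}\label{lem-error}
$F_N$ extends to a continuous operator from $H^{-N\nu}(\Sigma)$ to $X$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop-born} and $\jap{t}^{-s}\in L^2(\re)$,
\begin{equation}\label{eq-Pk}
P_k:\ H^r(\Sigma)\to H^{-s}(\re;H^{r+k\nu}(\Sigma))\quad\text{is bounded for all }r .
\end{equation}
Thus $P_N$ maps $H^{-N\nu}(\Sigma)$ to $H^{-s}_\comp(M)$, and \eqref{eq-Vmap} takes care of $VP_N$.
We split each of the other terms as
\begin{equation}\label{eq-split}
(1-\chi)VP_k=(1-\chi)V\chi_0P_k+(1-\chi)V(1-\chi_0)P_k .
\end{equation}
The first part is covered by \eqref{eq-offdiag}. For the second, note that $EP_0u=0$ and
$EP_ku=-\chi VP_{k-1}u$. By pseudolocality and induction, $P_ku$ is smooth where $E\neq0$, for
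every $u\in H^{-N\nu}(\Sigma)$. So $(1-\chi_0)P_k$ maps $H^{-N\nu}(\Sigma)$ to smooth functions
supported in $\supp\chi$, continuously by the closed graph theorem. Now apply \eqref{eq-Vmap} again.
\end{proof}

\section{Scattering matrices}

Let $w\in C_0^\infty(U)$. Since $e^{-i\tau H_0}$ translates $\check w$ by $\tau$, we have
$e^{-i\tau H_0}w=O(\jap{\tau}^{-\mu})$ in $\cH^{-\mu}$. By \eqref{eq-Vmap},
$\|Ve^{-i\tau H_0}w\|$ is integrable. Hence the limits
\begin{equation}\label{eq-cook}
W_\pm w=\lim_{\tau\to\pm\infty}e^{i\tau H}e^{-i\tau H_0}w
=w+i\lim_{\varepsilon\downarrow0}\int_0^{\pm\infty}
e^{-\varepsilon|\tau|}e^{i\tau H}Ve^{-i\tau H_0}w\,d\tau
\end{equation}
exist, and they define isometries $W_\pm:L^2(U)\to L^2(M)$ intertwining $H_0$ and $H$. The fibers
of $W_+^*W_-$ over $J\cap I$ are the scattering matrices. We write $S(\lambda)$ for the fibers
over all of $J$, so that the endpoints of $I$ need no separate treatment.

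In the rest of this section we suppose Assumption~\ref{ass}, take $\lambda_0\notin\sigma_p(H)$, and
shrink $J$ so that Proposition~\ref{prop-lap} applies. The next two statements are the usual
stationary formulas (cf.\ \cite{Y1}). We include their proofs.

\begin{lem}\label{lem-Z}
There are continuous operators $Z(\lambda):X\to L^2(\Sigma_\lambda)$, $\lambda\in J$, such that
$Z(\lambda)h$ is weakly continuous in $(\lambda,h)$ and, for each $h\in X$,
\begin{equation}\label{eq-trace}
(W_+^*h)|_{\Sigma_\lambda}=Z(\lambda)h\quad\text{for a.e. }\lambda\in J .
\end{equation}
\end{lem}

\begin{proof}
Define $Z(\lambda)$ by
\[
(Z(\lambda)h,u)=(T(\lambda)h,u)-(R(\lambda+i0)h,VT(\lambda)^*u),\qquad u\in L^2(\Sigma_\lambda).
\]
The continuity properties follow from Proposition~\ref{prop-lap}. For $w\in C_0^\infty(U)$, insert
$e^{-i\tau H_0}w=\int e^{-i\tau\lambda}T(\lambda)^*T(\lambda)w\,d\lambda$ in \eqref{eq-cook} and
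integrate in $\tau$. This gives
\begin{align*}
(h,W_+w)&=(h,w)-\lim_{\varepsilon\downarrow0}\int_J
\bigl(R(\lambda+i\varepsilon)h,VT(\lambda)^*T(\lambda)w\bigr)\,d\lambda\\
&=\int_J(Z(\lambda)h,T(\lambda)w)\,d\lambda ,
\end{align*}
which is \eqref{eq-trace}.
\end{proof}

\begin{prop}\label{prop-rep}
$S(\cdot)$ has a weakly continuous version on $J$. For all $\lambda\in J$ and
$w\in H^s_\comp(U)$,
\begin{gather}
S(\lambda)=1-2\pi i\,Z(\lambda)VT(\lambda)^*,\label{eq-S}\\
Z(\lambda)\bigl(1+VR_0(\lambda+i0)\bigr)w=T(\lambda)w.\label{eq-LS}
\end{gather}
\end{prop}

\begin{proof}
Let $w\in C_0^\infty(U)$. Apply $W_+^*$ to \eqref{eq-cook}, use
$W_+^*e^{i\tau H}=e^{i\tau H_0}W_+^*$, and restrict to $\Sigma_\lambda$, where $e^{i\tau H_0}$ is
the scalar $e^{i\tau\lambda}$. We have
\[
i\int_0^{\pm\infty}e^{-\varepsilon|\tau|}e^{i\tau(\lambda-H_0)}w\,d\tau
=R_0(\lambda\pm i\varepsilon)w\to R_0(\lambda\pm i0)w\quad\text{in }\cH^{-s}.
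\]
So \eqref{eq-trace} and Fubini's theorem give
\[
(W_+^*W_\pm w)|_{\Sigma_\lambda}=Z(\lambda)\bigl(1+VR_0(\lambda\pm i0)\bigr)w
\quad\text{for a.e. }\lambda .
\]
With the upper sign the left hand side is $T(\lambda)w$, and we get \eqref{eq-LS}. With the lower
sign it is $S(\lambda)T(\lambda)w$. Subtracting, and using
$R_0(\lambda+i0)-R_0(\lambda-i0)=2\pi i\,T(\lambda)^*T(\lambda)$, we get \eqref{eq-S} on the
vector $T(\lambda)w$. Letting $w$ run through a countable dense set, we obtain both identities
for all $\lambda$ outside a single null set.

Finally, the right hand side of \eqref{eq-S} and both sides of \eqref{eq-LS} are weakly
continuous in $\lambda$. This gives the assertion for every $\lambda\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} under Assumption~\ref{ass}]
Let $\lambda=\lambda_0$ and $Z=Z(\lambda)$. In \eqref{eq-LS} take $w=\chi VP_ku$, for which
$R_0(\lambda+i0)w=-P_{k+1}u$. The result is
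\[
ZVP_k-ZVP_{k+1}=TVP_k+Z(1-\chi)VP_k .
\]
Summing over $0\le k<N$ and using \eqref{eq-S}, we find
\begin{equation}\label{eq-rem}
D_N:=S(\lambda)-1-B_1-\dots-B_N=-2\pi i\,ZF_N .
\end{equation}
By Lemma~\ref{lem-error}, $D_N$ is bounded from $H^{-N\nu}(\Sigma)$ to $L^2(\Sigma)$.

Now replace $(p_0,V,I,\lambda)$ by $(-p_0,-V,-I,-\lambda)$, which preserves the hypotheses. The
wave operators are interchanged, so $S(\lambda)$ becomes $S(\lambda)^*$. Also $R_0(\lambda+i0)$
becomes $-R_0(\lambda-i0)$, which commutes with $\chi$, so $B_k$ becomes
\[
2\pi i\,TV\bigl(-R_0(\lambda-i0)\chi V\bigr)^{k-1}T^*=B_k^* .
\]
Hence $D_N^*$ obeys the same bound as $D_N$. By duality and interpolation, $D_N$ is bounded from
$H^{-N\nu/2}(\Sigma)$ to $H^{N\nu/2}(\Sigma)$.

Since $B_k\in\Psi^{-k\nu}$, there is an asymptotic sum $B\sim1+\sum_kB_k$ in $\Psi^0$. The
difference $S(\lambda)-B$ is bounded from $H^{-N\nu/2}$ to $H^{N\nu/2}$ for every $N$, so it has
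a smooth kernel. Thus $S(\lambda)\in\Psi^0$ and $S(\lambda)\sim1+\sum_kB_k$.

Take $N$ with $N\nu\ge\mu$. By Proposition~\ref{prop-born}, the symbol of $S(\lambda)$ is
$\sum_{k=0}^N(-i\psi)^k/k!$ modulo $S^{-\mu}$. This sum differs from $e^{-i\psi}$ by $\psi^{N+1}$
times an entire function of $\psi$, which lies in $S^{(N+1)(1-\mu)}\subset S^{-\mu}$.
\end{proof}

\section{The condition at infinity}

In \cite[\S2]{N1}, as in our Section~2, $[H,iA]$ is the sum of a compactly supported function and
a compact operator. Its expectation tends to zero along any sequence of the kind excluded by
Assumption~\ref{ass}. So a Mourre estimate near each point of $I$, even one with a compact error,
implies that assumption. The other hypotheses do not imply it.

\begin{example}
Let $M=\re$ and $I=[-1,0]$. Let $p_0$ be nondecreasing, with $p_0(\xi)=\xi$ for $\xi\le1$ and
$p_0(\xi)=2$ for $\xi\ge3$. Take $e\in C_0^\infty((0,1))$ with $\|e\|=1$, put $e_n=e(\cdot-n)$,
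and let $\{\lambda_n\}_{n\ge3}$ be dense in $I$. Then
$V=\sum_{n\ge3}(\lambda_n-2)(\cdot,e_n)e_n$ is bounded, properly supported and of order $-\infty$.
But $He_n=\lambda_ne_n$, so Assumption~\ref{ass} fails and $\sigma_p(H)$ is dense in $I$.
\end{example}

In such cases the limiting absorption principle is not available. We replace it by the
Hilbert--Schmidt argument familiar from trace class scattering theory (cf.\ \cite{Y1}).

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm-main}]
Assumption~\ref{ass} was used only to construct $Z(\lambda)$. We now construct $Z(\lambda)$ for
almost every $\lambda$ on another space. Fix $\lambda_0\in I$, the three cutoffs, and an open
interval $J_0\ni\lambda_0$ such that $\chi_0=1$ near $\Sigma_\lambda$ for all $\lambda\in J_0$.
Fix $N$, put $\cK^\pm=H^{\pm s}(\re;H^d(\Sigma))$ and $\ell=s+N\nu$, and define
\[
G(f_1,f_2,f_3)=\tilde\chi f_1+V\tilde\chi f_2+(1-\chi)V\chi_0f_3
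\]
on $\cK^+\oplus\cK^-\oplus H^{-\ell}(\re\times\Sigma)$. Since $s>1/2$, multiplication by
$\tilde\chi$ is Hilbert--Schmidt as a map $\cK^+\to\cH^0$, $\cK^-\to\cH^{-\mu}$ and
$H^{-\ell}\to H^{-\ell-d}$. By \eqref{eq-offdiag} and \eqref{eq-Vmap}, $G$ is therefore
Hilbert--Schmidt into $L^2(M)$.

Give $X_N=\Ran G$ the quotient Hilbert norm, and let $\{h_j\}$ be an orthonormal basis of it. Then
\[
\int_J\sum_j\bigl\|(W_+^*h_j)|_{\Sigma_\lambda}\bigr\|^2d\lambda\le\sum_j\|h_j\|_{L^2(M)}^2<\infty .
\]
So for almost every $\lambda$ the rule $Z(\lambda)h_j=(W_+^*h_j)|_{\Sigma_\lambda}$ defines a
bounded operator from $X_N$ to $L^2(\Sigma_\lambda)$, and \eqref{eq-trace} holds for $h\in X_N$.

By \eqref{eq-free}, $R_0(z):\cK^+\to\cK^-$ is continuous up to the real axis. Hence the first
paragraph of the proof of Proposition~\ref{prop-rep} applies with $X_N$ and $\cK^-$ in place of
$X$ and $\cH^{-s}$, for $w$ supported where $\tilde\chi=1$. For almost every $\lambda\in J_0$, it
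gives \eqref{eq-S} on $C^\infty(\Sigma)$, and \eqref{eq-LS} for all $w\in\cK^+$ supported in
$\supp\chi$. By \eqref{eq-K} with $r=0$, the operator $\chi V\tilde\chi$ is bounded from $\cK^-$
to $\cK^+$. Together with \eqref{eq-Pk}, this shows that $w=\chi VP_ku$ is admissible for smooth
$u$. Thus \eqref{eq-rem} holds on $C^\infty(\Sigma)$.

Moreover, $F_N$ is bounded from $H^{d-N\nu}(\Sigma)$ to $X_N$. Indeed, $VP_Nu=G(0,P_Nu,0)$. With
$f=(1-\chi_0)P_ku$, the splitting \eqref{eq-split} reads
\[
(1-\chi)VP_ku=G(-\chi Vf,\,f,\,P_ku).
\]
By \eqref{eq-Pk} and the proof of Lemma~\ref{lem-error}, each of these arguments of $G$ has norm
at most $C\|u\|_{H^{d-N\nu}}$.

Discard the null sets for all $N$, both for $(H,H_0)$ and for $(-H,-H_0)$. For the remaining
$\lambda\in J_0$, the operators $D_N$ and $D_N^*$ are bounded from $H^{d-N\nu}(\Sigma)$ to
$L^2(\Sigma)$ for every $N$. The proof ends as in Section~4, with $N\nu-d$ in place of $N\nu$ in
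the Sobolev exponents. Finitely many intervals $J_0$ cover $I$.
\end{proof}

\end{document}
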